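\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\exc}{\varepsilon}

\begin{document}

\centerline{\Large \bf SHORT PROOFS OF TWO EXTREMAL THEOREMS}
\smallskip
\centerline{\Large\bf OF THOMAS AND YOO}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
\noindent
We give short proofs of two theorems of Thomas and Yoo about a graph $G$ with $V$ vertices and $E$ edges:
\begin{enumerate}
\item If $V\ge7$ and $G$ can be made planar by deleting one vertex, then $G$ contains at least $3E-9V+27$ triangles.
\item If $2\le p\le9$, $V\ge2p-5$, and $G$ has neither a triangle nor a $K_p$-minor, then $E\le(p-2)(V-p+2)$.
\end{enumerate}
\end{abstract}

\section{Introduction}
We consider only finite graphs without loops or parallel edges; in particular, parallel edges created by a contraction are merged.
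A graph has an {\em $H$-minor} if some sequence of deletions and contractions turns it into a copy of $H$.
A {\em $k$-clique} is a set of $k$ pairwise adjacent vertices.
The starting point of the subject is a theorem of Mader~\cite{Mad}.

\begin{theorem}\label{thm:mader}
Let $2\le p\le7$. If a graph has $V\ge p-1$ vertices and more than $(p-2)V-\binom{p-1}{2}$ edges, then it has a $K_p$-minor.
\end{theorem}

The statement fails for large $p$, since the average degree needed to force a $K_p$-minor has order $p\sqrt{\log p}$~\cite{Kos,Tho}.
For the next two values of $p$ it holds with explicit exceptions.
The {\em $(H,k)$-cockades} are the graphs that can be built from copies of $H$ by repeatedly taking two disjoint graphs already built and gluing them along a $k$-clique of each, keeping all edges.
The case $p=8$ was settled by J\o rgensen~\cite{Jor}.

\begin{theorem}\label{thm:jor}
If a graph has $V\ge7$ vertices, more than $6V-21$ edges and no $K_8$-minor, then it is a $(K_{2,2,2,2,2},5)$-cockade.
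\end{theorem}

\noindent
Song and Thomas~\cite{SonTho} settled the case $p=9$.

\begin{theorem}\label{thm:sontho}
If a graph has $V\ge8$ vertices, more than $7V-28$ edges and no $K_9$-minor, then it is $K_{2,2,2,3,3}$ or a $(K_{1,2,2,2,2,2},6)$-cockade.
\end{theorem}

\noindent
For $p=10$ there is a conjecture of Thomas and Zhu, recorded in~\cite{ThoYoo}.

\begin{conj}\label{co:k10}
If a graph has $V\ge9$ vertices, more than $8V-36$ edges and no $K_{10}$-minor, then it is
\begin{enumerate}
\item[\rm(1)] a $(K_{1,1,2,2,2,2,2},7)$-cockade, or
\item[\rm(2)] $K_{1,2,2,2,3,3}$, $K_{2,2,3,3,4}$, or the join of $K_{2,2,2,2}$ and $C_5$, or
\item[\rm(3)] obtained from $K_{2,2,2,2,2,3}$ or $K_{2,3,3,3,3}$ by deleting at most one edge.
\end{enumerate}
\end{conj}

Forbidding triangles should lower such bounds.
McCarty and Thomas~\cite{McCTho} showed that $K_{3,V-3}$ is the only bipartite linklessly embeddable graph with $V\ge5$ vertices and more than $3V-10$ edges.
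They conjectured that ``bipartite'' can be relaxed to ``triangle-free'', and that $3V-9+t/3$ bounds the number of edges of every linklessly embeddable graph with $V\ge7$ vertices and $t$ triangles.
They also proposed a bipartite analogue of Theorem~\ref{thm:mader}.
Thomas and Yoo~\cite{ThoYoo} proved the first two conjectures for apex graphs, and the third in a stronger form.

\subsection{Our results}
We give simpler proofs of both theorems of Thomas and Yoo.
A graph is {\em apex} if the deletion of some vertex leaves a planar graph.

\begin{theorem}\label{thm:apex}
Let $G$ be an apex graph with $V$ vertices, $E$ edges and $t$ triangles.
\begin{enumerate}
\item[\rm(1)] If $t=0$ and $V\ge5$, then either $E\le3V-10$ or $G$ is isomorphic to $K_{3,V-3}$.
\item[\rm(2)] If $V\ge7$, then $E\le3V-9+t/3$.
\end{enumerate}
\end{theorem}

\noindent
In~\cite{ThoYoo} part (2) is proved by induction on a four-part statement, followed by discharging.
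The simplest earlier proof that we know is due to Pavelescu~\cite{Pav}.
She extends $G$ to a maximal apex graph and follows the facial, non-facial and apex triangles through two rounds of edge deletions, with a second such computation for an exceptional family.
Our proof shortens hers and shares its main estimate: inequality~(\ref{eq:b}) below, with its division into cases, is from~\cite{Pav}, as is the use of a triangulation.
We make two changes.
A preliminary deletion of edges removes the exceptional family.
We then apply the estimate to $G$ itself, so that neither a maximal apex graph nor a count of non-facial triangles is needed.

\begin{theorem}\label{thm:minor}
Let $2\le p\le9$, and let $G$ be a graph with $V\ge2p-5$ vertices and $E$ edges.
If $G$ has no triangle and no $K_p$-minor, then $E\le(p-2)V-(p-2)^2$.
\end{theorem}

\noindent
The only earlier proof that we know is the original one.
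It shows in five claims that a minimal counterexample is complete bipartite.
In one of those claims Thomas and Yoo contract $\max\{p-4,2\}$ disjoint edges and appeal to Theorems~\ref{thm:mader}--\ref{thm:sontho}.
We keep this idea and those three theorems, but contract $p-2$ edges.
The count then gives exactly the required bound, so no induction and no structural analysis are needed.

Section~\ref{sec:apex} contains the proof of Theorem~\ref{thm:apex}, and Section~\ref{sec:minor} that of Theorem~\ref{thm:minor}.
Neither assumes any result of~\cite{Pav} or~\cite{ThoYoo}.

\section{Proof of Theorem \ref{thm:apex}}
\label{sec:apex}
We use the standard consequences of Euler's formula.
A planar graph on $n\ge3$ vertices has at most $3n-6$ edges, and at most $2n-4$ if it is triangle-free.
By adding edges it can be extended to a plane triangulation, which has $3n-6$ edges and $2n-4$ faces.

Fix a vertex $a$ such that $G^\circ:=G-a$ is planar, and let $G^\circ$ have $V^\circ=V-1$ vertices and $E^\circ=E-d(a)$ edges.

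\subsection{Triangle-free case}
Let $t=0$ and $V\ge5$.
If $d(a)\le V-4$, then $E\le(2V^\circ-4)+(V-4)=3V-10$.
Otherwise $G$ has maximum degree $\Delta\ge V-3$, and we follow a well-known proof of Mantel's theorem~\cite{Man}.
The neighbours of a vertex of degree $\Delta$ are pairwise non-adjacent, so the other $V-\Delta$ vertices meet every edge.
Hence $E\le\Delta(V-\Delta)$, with equality only if $G$ is $K_{\Delta,V-\Delta}$.
This product is $V-1$, $2V-4$ or $3V-9$.
So it is at most $3V-9$, with equality only if $\{\Delta,V-\Delta\}=\{3,V-3\}$.
This proves (1).

\subsection{General case}
Let $V\ge7$. We must show that $3E-t\le9V-27$.
Deleting an edge that lies in three or more triangles does not decrease $3E-t$, so we may assume that there is no such edge.

Let $R$ be the set of vertices of $G^\circ$ not adjacent to $a$, let $r=|R|$, and let $b$ be the number of edges with at least one end in $R$. Then
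\begin{equation}\label{eq:b}
b\le2V^\circ+3r-10.
\end{equation}
Indeed, if $r\ge3$, then at most $3r-6$ edges have both ends in $R$, and at most $2V^\circ-4$ have exactly one, because these form a bipartite subgraph of $G^\circ$.
If $r=2$, then $b\le2V^\circ-4$, for otherwise the two vertices of $R$ are joined by an edge lying in $V^\circ-2\ge4$ triangles.
If $r\le1$, then $b\le r(V^\circ-1)$, which suffices since $V^\circ\ge6$.

Each of the other $E^\circ-b$ edges of $G^\circ$ forms a triangle with $a$.
To find triangles avoiding $a$, extend $G^\circ$ to a plane triangulation.
Its $2V^\circ-4$ faces are bounded by distinct triangles, as $V^\circ>3$, and each of the $3V^\circ-6-E^\circ$ added edges lies on two faces.
So $G^\circ$ has at least $(2V^\circ-4)-2(3V^\circ-6-E^\circ)=2E^\circ-4V^\circ+8$ triangles.
Adding the two counts, and using (\ref{eq:b}) and $E=E^\circ+V^\circ-r$, we obtain
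\[
t\ \ge\ 3E^\circ-4V^\circ+8-b\ \ge\ 3(E^\circ-r)-6V^\circ+18\ =\ 3E-9V+27.
\]
This proves (2). \qed

\section{Proof of Theorem \ref{thm:minor}}
\label{sec:minor}
Fix an integer $k\ge0$, and define the {\em excess} of a graph $H$ to be
\[
\exc(H):=|E(H)|-k|V(H)|+\binom{k+1}{2}.
\]
For $k=p-2$ this is the amount by which $H$ exceeds Mader's bound.
We derive Theorem~\ref{thm:minor} from a statement that holds for every $k$.

\begin{theorem}\label{thm:contract}
Let $G$ be a triangle-free graph with $V\ge2k-1$ vertices and $E>k(V-k)$ edges.
Then $G$ has a minor $H$ on at least $k+2$ vertices with a set $X$ of $k$ vertices in which fewer than $\exc(H)$ pairs are non-adjacent.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:minor} from Theorem~\ref{thm:contract}]
Suppose that $G$ is a counterexample, put $k=p-2$, and take $H$ and $X$ from Theorem~\ref{thm:contract}.
Then $H$ has at least $p$ vertices, no $K_p$-minor, and positive excess.
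By Theorems~\ref{thm:mader}--\ref{thm:sontho}, $p\in\{8,9\}$ and $H$ is one of the exceptional graphs listed there.

Every such graph has excess one and no $k$-clique.
For $K_{2,2,2,2,2}$ (with $k=6$) and for $K_{1,2,2,2,2,2}$ and $K_{2,2,2,3,3}$ (with $k=7$) this is immediate, as they have $40$, $50$ and $57$ edges.
Gluing two graphs along a $(k-1)$-clique preserves both properties: the new excess is $1+1-\exc(K_{k-1})=1$, and every clique lies in one of the two graphs.
But $\exc(H)=1$ forces $X$ to be a $k$-clique, a contradiction.
\end{proof}

The conditional result of~\cite{ThoYoo} for $p=10$ follows in the same way.

\begin{theorem}
Conjecture~\ref{co:k10} implies that Theorem~\ref{thm:minor} is also true for $p=10$.
\end{theorem}

\begin{proof}
Take $H$ and $X$ as above, with $k=8$.
The cockades in Conjecture~\ref{co:k10} again have excess one and no $k$-clique.
The other graphs listed have $13$ vertices and at most $70$ edges, or $14$ vertices and at most $78$ edges, so their excess is at most two.
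They have no $7$-clique, so any eight of their vertices include at least two non-adjacent pairs.
Thus $H$ is none of these graphs, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:contract}}
Let $M$ be a matching in $G$ that is maximal subject to having at most $k$ edges, and let $j=|M|$.
Let $H$ be obtained by contracting the edges of $M$, and let $X$ be the set of the $j$ new vertices.
No vertex of $G$ is adjacent to both ends of an edge of $M$.
Hence an edge of $H$ arises from at most two edges of $G$ if both its ends are in $X$, and from exactly one otherwise. Therefore
\begin{equation}\label{eq:count}
E\le j+|E(H)|+|E(H[X])|.
\end{equation}
If $X$ meets every edge of $H$, then (\ref{eq:count}) gives
\[
E\ \le\ j+2\binom j2+j(V-2j)\ =\ k(V-k)-(k-j)(V-k-j).
\]
This contradicts $E>k(V-k)$, because either $j=k$, or $j<k$ and $k+j\le2k-1\le V$.

So some edge of $H$ avoids $X$.
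It follows that $j=k$, by the maximality of $M$, and that $H$ has at least $k+2$ vertices.
If $q$ pairs of vertices of $X$ are non-adjacent, then (\ref{eq:count}) gives
\[
k|V(H)|\ =\ k(V-k)\ <\ E\ \le\ k+|E(H)|+\binom k2-q.
\]
Since $k+\binom k2=\binom{k+1}2$, this says that $q<\exc(H)$. \qed

\end{document}
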